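\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\hd{\mathcal{D}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hl{\mathcal{L}}

\begin{document}
\title{\bf\Large A short proof of the best possible bound on the
double-diversity of intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it double-diversity} of a family $\hf\subset\binom{[n]}{k}$ is the least
number of edges that survive the deletion of two vertices. Frankl and Wang
proved that for $k\geq 3$ and $n\geq 13k^2$ its maximum over intersecting
families is attained, essentially uniquely, by the $k$-sets containing a line of
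a fixed Fano plane. We give a short self-contained proof, valid for
$n\geq 12k^2$, and list all cases of equality. The weighted branching processes
of the original proof are replaced by two applications of an elementary
inequality between maximum degrees.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A {\it $k$-graph} is a subfamily $\hf$ of
$\binom{[n]}{k}$, the set of $k$-element subsets of $[n]$, and its members are
its {\it edges}. It is {\it intersecting} if no two edges are disjoint. An
intersecting $k$-graph is {\it saturated} if it lies in no larger intersecting
$k$-graph on $[n]$. A {\it transversal} of $\hf$ is a subset of $[n]$ that meets
every edge. We say that a set {\it misses} another one if the two are disjoint.
A {\it pair} is a 2-element subset of $[n]$, and small sets are written without
braces, as in $123=\{1,2,3\}$.

Let $\Delta_i(\hf)$ be the largest number of edges that contain the same
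$i$-set, so that $\Delta_0(\hf)=|\hf|$. Let $\hf(\overline{S})$ consist of the
edges that miss $S$. The {\it $\ell$-diversity} of $\hf$ is
\[
\gamma_\ell(\hf)=\min\left\{|\hf(\overline{S})|\colon S\subset[n],\ |S|=\ell\right\}.
\]

The Erd\H{o}s--Ko--Rado Theorem \cite{EKR} says that
$\gamma_0(\hf)\leq\binom{n-1}{k-1}$ if $\hf$ is intersecting and $n\geq 2k$.
Lemons and Palmer \cite{LP} proved $\gamma_1(\hf)\leq\binom{n-3}{k-2}$ for
$n\geq 6k^3$. This range was widened several times (see, e.g., \cite{Ku},
\cite{FW2}), most recently to $n\geq\max\{4k,6000\}$ by Zhang \cite{Zhang}.
Our subject is the {\it double-diversity} $\gamma_2$.

\begin{example}
Let $\hl=\{123,145,167,246,257,347,356\}$ be the set of lines of the Fano plane.
The {\it Fano $k$-graph} is the intersecting family
\[
\hf_\hl=\left\{F\in\binom{[n]}{k}\colon F\text{ contains a line of }\hl\right\}.
\]
We also put $\hf_\hl^*=\{F\in\hf_\hl\colon |F\cap[7]|\leq 5\}$.
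\end{example}

{\noindent\bf Frankl--Wang Theorem (\cite[Theorem 1.6]{FW}).}
If $k\geq 3$, $n\geq 13k^2$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then
\begin{align}\label{ineq-main}
\gamma_2(\hf)\leq 2\binom{n-5}{k-3}-\binom{n-7}{k-5},
\end{align}
and $\hf_\hl$ is the essentially unique family attaining this bound.

\vspace{6pt}
Here a binomial coefficient with a negative lower entry is zero. Uniqueness is
meant up to isomorphism and among saturated families. For $k=3$ it has one
exception, which appears in \cite[Section 3]{FW} under the name $\mathcal{T}_0$.

\begin{example}\label{ex-design}
The 3-graph
\[
\hd=\{123,124,345,346,156,256,135,146,236,245\}
\]
contains exactly one of any two complementary triples of $[6]$, so it is
intersecting. Each pair in $[6]$ is missed by exactly two of its edges, whence
$\gamma_2(\hd)=2$.
\end{example}

We prove the theorem in the following form.

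\begin{thm}\label{thm-main}
Let $k\geq 3$, $n\geq 12k^2$ and let $\hf\subset\binom{[n]}{k}$ be intersecting.
Then \eqref{ineq-main} holds. Equality holds if and only if, after a permutation
of $[n]$, either
\begin{itemize}
\item[(i)] $\hf_\hl^*\subset\hf\subset\hf_\hl$, or
\item[(ii)] $k=3$ and $\hf=\hd$.
\end{itemize}
In particular, for $k\geq 4$ a saturated family attains the bound if and only if
it is isomorphic to $\hf_\hl$.
\end{thm}

The theorem follows quickly from the next statement.

\begin{prop}\label{prop-key}
Let $k\geq 3$, $n\geq 12k^2$ and let $\hf\subset\binom{[n]}{k}$ be intersecting
with $\gamma_2(\hf)\geq 2\binom{n-5}{k-3}-\binom{n-6}{k-4}$. Then there is a
non-empty intersecting 3-graph $\hh$ of transversals of $\hf$ such that every
pair contained in an edge of $\hh$ is missed by at least two edges of $\hh$.
\end{prop}

The proof in \cite{FW} passes to the basis of minimal transversals and bounds
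its layers by a weighted branching process, started from a carefully optimized
pair. It also needs a second, refined process, a classification of intersecting
3-graphs, and five subcases governed by two covering parameters. We know of two
later proofs of \eqref{ineq-main}, and neither replaces the original one.
Patk\'os \cite{Patkos} gave a short argument for $n\geq n_0(k)$. It bounds the
number of minimal transversals by $k^k$ and does not reach a polynomial range.
Zhang \cite{Zhang} obtained the linear range $n\geq 500k$ by shifting and
cross-intersection theorems. That proof uses the classification from \cite{FW}
and quotes the Frankl--Wang Theorem whenever $n\geq 13k^2$.

Our proof needs neither a basis nor weights. We first show that every pair is
missed by a transversal of size at most four (Lemma \ref{lem-four}). After that,
a single count (Lemma \ref{lem-three}) works for {\it any} pair inside such a
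transversal. Used once, it produces a transversal of size three, and used again
it gives Proposition \ref{prop-key}. Finally, if two edges of $\hh$ share a pair,
then four edges of $\hh$ already bound $\gamma_2(\hf)$. So the family $\hd$ has
to be identified only for $k=3$.

Several ingredients are borrowed. Fact \ref{fact-covers} is standard (cf.\
\cite[Lemma 2.1]{FW}), and Fact \ref{fact-degree} is the counting step of
Erd\H{o}s and Lov\'asz \cite{EL}. The use of short transversals in the first
three steps of a count, the parameter $r$ in Lemma \ref{lem-four} and the product
$2\cdot3\cdot4$ in Lemma \ref{lem-three} go back to
\cite[Lemmas 2.2 and 3.5]{FW}. The case distinction in Section 3 follows the
pattern of \cite[Lemma 3.2]{FW}. Everything we use is proved below.

\section{The proof of Proposition \ref{prop-key}}

From now on $k\geq 3$ and $n\geq 12k^2$. For $j\geq 3$ put
\[
N_j=\binom{n-2-j}{k-j}.
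\]
This is the number of $k$-sets that contain a given $j$-set and miss a given pair
disjoint from it. For $3\leq j<k$ we have
$\frac{N_j}{N_{j+1}}=\frac{n-2-j}{k-j}\geq\frac{n-5}{k-3}>12k+1$. As $N_k=1$ and
$N_{k+1}=0$, we get
\begin{align}\label{ineq-ratio}
N_j>(12k+1)N_{j+1}\qquad(3\leq j\leq k).
\end{align}

Let $\hf$ be as in Proposition \ref{prop-key}. Adding edges neither decreases
$\gamma_2$ nor creates new transversals, so in this section we assume that $\hf$
is saturated. A transversal of $\hf$ with at most $k$ elements will be called a
{\it cover}. Every edge is a cover. By assumption,
\begin{align}\label{ineq-large}
|\hf(\overline{P})|\geq 2N_3-N_4>N_3\qquad\text{for every pair }P.
\end{align}
In particular, every cover has at least three elements.

\begin{fact}\label{fact-covers}
Any two covers intersect.
\end{fact}

\begin{proof}
If the covers $B$ and $B'$ are disjoint, extend $B$ to a $k$-set $F$ that misses
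$B'$. Since $F$ meets every edge and $\hf$ is saturated, $F$ is an edge. This is
impossible, as $B'$ is a cover.
\end{proof}

\begin{fact}\label{fact-degree}
Let $P$ be a pair and $\hg\subset\hf(\overline{P})$. Suppose that every $i$-set
lying in an edge of $\hg$ is missed by a cover with at most $b$ points outside
$P$. Then $\Delta_i(\hg)\leq b\,\Delta_{i+1}(\hg)$.
\end{fact}

\begin{proof}
If the cover $B$ misses the $i$-set $X$, then each edge of $\hg$ containing $X$
contains one of the $(i+1)$-sets $X\cup\{y\}$, $y\in B\setminus P$.
\end{proof}

Note that $\Delta_j(\hg)\leq N_j$ for every such $\hg$ and every $j\geq 3$.

\begin{lem}\label{lem-four}
Every set of at most two points is missed by a cover of size at most four.
\end{lem}

\begin{proof}
It is enough to consider pairs. By \eqref{ineq-large}, every pair $P$ is missed
by a cover. Let $r(P)$ be the least size of such a cover, and fix $P$ for which
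$r=r(P)$ is largest. Suppose that $r\geq 5$, and apply Fact \ref{fact-degree} to
$\hg=\hf(\overline{P})$.

For $i=0,1,2$ we may take $b=r$, by the maximality of $r$. For $3\leq i<r$ we may
take $b=k$: an $i$-set missing $P$ is not a cover, so some edge of $\hf$ misses
it. Using \eqref{ineq-ratio} and $r^3<12^{r-3}$, we obtain
\[
|\hf(\overline{P})|\leq r^3k^{r-3}N_r\leq\frac{r^3}{12^{r-3}}N_3<N_3,
\]
contrary to \eqref{ineq-large}.
\end{proof}

\begin{lem}\label{lem-three}
Let $B$ be a cover with $|B|\leq 4$ and let $P\subset B$ be a pair. Then at least
$5-|B|$ covers of size three miss $P$.
\end{lem}

\begin{proof}
Put $w=|B\setminus P|\in\{1,2\}$. By Lemma \ref{lem-four}, some cover $B'$ of
size at most four misses $B\setminus P$. By Fact \ref{fact-covers} it meets $P$,
so $|B'\setminus P|\leq 3$.

Let $\hg$ consist of the edges of $\hf(\overline{P})$ that contain no cover of
size three. In Fact \ref{fact-degree} we may take
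\begin{itemize}
\item $b=w$ for $i=0$, using the cover $B$;
\item $b=3$ for $i=1$, since each point outside $P$ is missed by $B$ or by $B'$;
\item $b=4$ for $i=2$, by Lemma \ref{lem-four};
\item $b=k$ for $i=3$, since each triple in an edge of $\hg$ is missed by an edge
of $\hf$.
\end{itemize}
Thus $|\hg|\leq 12wkN_4$. If $m$ covers of size three miss $P$, then at most
$mN_3$ edges of $\hf(\overline{P})$ lie outside $\hg$. Now \eqref{ineq-large} and
\eqref{ineq-ratio} give
\[
2N_3\leq mN_3+(12wk+1)N_4<(m+w)N_3.
\]
Hence $m\geq 3-w=5-|B|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $\hh$ be the family of covers of size three. It is intersecting by Fact
\ref{fact-covers}. Lemma \ref{lem-four} provides a cover of size at most four, so
$\hh\neq\emptyset$ by Lemma \ref{lem-three}. The remaining assertion is Lemma
\ref{lem-three} with $B\in\hh$.
\end{proof}

\section{Double diversity}

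The right-hand side of \eqref{ineq-main} equals $2N_3-N_5$. We first record two
properties of the Fano plane, the first of which is classical.

\begin{lem}\label{lem-fano}
\textup{(a)} A set that meets every line of $\hl$ contains a line.

\textup{(b)} If $\hf\subset\hf_\hl$, then $\gamma_2(\hf)\leq 2N_3-N_5$, with
equality if and only if $\hf_\hl^*\subset\hf$.
\end{lem}

\begin{proof}
(a) If $S$ is a counterexample, then so are $S\cap[7]$ and $[7]\setminus S$. One
of these two has at most three points, so it lies in a non-collinear triple. But
such a triple meets only $3\cdot3-3=6$ lines.

(b) A pair $P\subset[7]$ is missed by exactly two lines, whose union has five
points. Hence $|\hf_\hl(\overline{P})|=2N_3-N_5$. The union of the families
$\hf_\hl(\overline{P})$ over these pairs is $\hf_\hl^*$. This proves the
inequality and the ``only if'' part. For the converse, let $\hf_\hl^*\subset\hf$.
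Only pairs $P\not\subset[7]$ remain to be checked, and such a pair is missed by
at least four lines. Counting the edges whose intersection with $[7]$ is one of
these lines, we find
$|\hf(\overline{P})|\geq4\binom{n-9}{k-3}\geq4(N_3-4N_4)>2N_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The families in (i) and (ii) give equality in \eqref{ineq-main}, by Lemma
\ref{lem-fano}(b) and Example \ref{ex-design}. So it suffices to show that
$\gamma_2(\hf)\geq 2N_3-N_5$ forces (i) or (ii). Since $N_5\leq N_4$, Proposition
\ref{prop-key} applies. Let $\hh$ be the 3-graph it provides.

\vspace{5pt}
{\bf Case 1.} Any two edges of $\hh$ have exactly one common point.

Say $123\in\hh$. Each pair in $123$ is missed by two edges of $\hh$, and both
contain the third point of $123$. Call the two edges through $1$ obtained in this
way $145$ and $167$. Each of the four edges obtained for $2$ and $3$ misses $1$,
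so it contains one of the pairs $46,47,56,57$. No pair is used twice, and the two
edges through the same point use disjoint pairs. After exchanging $6$ and $7$ if
necessary, these edges are $246,257,347,356$.

Thus $\hl\subset\hh$, and every edge of $\hf$ meets every line. Lemma
\ref{lem-fano}(a) gives $\hf\subset\hf_\hl$, and Lemma \ref{lem-fano}(b) gives
(i).

\vspace{5pt}
{\bf Case 2.} Two edges of $\hh$ share a pair.

Say $123,124\in\hh$. Two edges of $\hh$ miss $12$, and both must contain $34$.
Call them $345$ and $346$. An edge of $\hf$ that misses $34$ therefore contains
$56$ and meets $12$. Consequently
\begin{align}\label{ineq-second}
\gamma_2(\hf)\leq|\hf(\overline{34})|\leq 2N_3-N_4.
\end{align}
For $k\geq 4$ we have $N_4>N_5$, so this is a contradiction, and the proof is
complete.

Let $k=3$, so that $\gamma_2(\hf)\geq 2$. Then $\hf(\overline{34})=\{156,256\}$.
An edge missing $56$ must contain $12$ and meet $34$, and an edge missing $12$
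must contain $34$ and meet $56$. Hence $\hf(\overline{56})=\{123,124\}$ and
$\hf(\overline{12})=\{345,346\}$. Every edge other than these six has one point
in each of $12$, $34$, $56$.

Each of the pairs $13$, $15$, $35$ is missed by only one of the six edges. So
there is a seventh edge, and by relabelling inside $12$, $34$, $56$ we may take
it to be $135$. Then $246\notin\hf$. The second edges missing $13$, $15$, $35$
can now only be $245$, $236$, $146$, respectively. Thus
$\hd\subset\hf\subset\binom{[6]}{3}$. Every other triple of $[6]$ is the
complement of an edge of $\hd$, so $\hf=\hd$.
\end{proof}

\section{Concluding remarks}

Proposition \ref{prop-key} and the two cases above also give a stability
statement. If $n\geq 12k^2$ and the intersecting $k$-graph $\hf$ lies in no copy
of $\hf_\hl$, then
\[
\gamma_2(\hf)\leq 2\binom{n-5}{k-3}-\binom{n-6}{k-4}.
\]
This value is attained by the $k$-sets containing an edge of $\hd$ (cf.\
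\cite[Example 3.1]{FW}).

The change from $13$ to $12$ is a by-product of the argument. Frankl and Wang
remark, without giving details, that a finer analysis of their process yields
$9$. In our proof the quadratic condition comes from the steps with $b=k$ in
Lemmas \ref{lem-four} and \ref{lem-three}, where a set that is not a cover is
tested against a single edge. By Zhang's theorem \cite{Zhang}, a linear condition
suffices for \eqref{ineq-main}. This suggests the following question.

\begin{prob}
Can these steps be improved so as to give a comparably short proof of Proposition
\ref{prop-key} for $n\geq Ck$, where $C$ is an absolute constant?
\end{prob}

\end{document}
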